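\documentclass[11pt]{amsart}
\usepackage{lmodern,amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\Ft}{\mathfrak{t}}
\newcommand{\tA}{\widetilde{\mathcal{A}}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\pH}{{}^p\mathcal{H}}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Nm}{Nm}
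\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Endoscopic decompositions and the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the endoscopic decomposition of Maulik and Shen for the $\mathrm{SL}_n$-Hitchin fibration, over the whole Hitchin base, and deduce the Hausel--Thaddeus conjecture. No support theorem is used. For the canonical twist, the endoscopic decomposition does not require the decomposition theorem either.

Once the Higgs field is allowed poles with generic eigenvalues, the endoscopic moduli space becomes the Morse--Bott critical locus of an explicit function pulled back from the Hitchin base. The residue theorem shows that this function vanishes on the support of the complex we want to compute.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
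\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Overview}
All varieties are defined over $\BC$. Fix a smooth connected projective curve $C$ of genus $g\geq 2$ with canonical class $K$, a rank $n$, and a line bundle $L$ of degree $d$ prime to $n$. Let $D$ be either $K$ or a divisor of degree $>2g-2$. The stable Higgs bundles
\[
(E,\ \theta:E\to E(D)),\qquad \operatorname{rk}E=n,\quad \det E\simeq L,\quad \tr\theta=0
\]
form a smooth variety $\CM^D$, and the characteristic polynomial gives the proper Hitchin map \cite{Nit}
\[
h:\CM^D\to\CA^D=\bigoplus_{i=2}^nH^0(C,\CO_C(iD)).
\]
The group $\Gamma=\Pic^0(C)[n]$ acts on the fibers of $h$ by tensor product. So $Rh_*\BC$ is a sum of isotypic parts $(Rh_*\BC)_\kappa$, indexed by the characters of $\Gamma$. Maulik and Shen \cite{MS} expressed each part in terms of a fixed locus, lifting the topological mirror symmetry of Hausel and Thaddeus \cite{HT} to sheaves. The aim of this paper is a simpler proof of their theorem.

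\subsection{Endoscopic decompositions}
For $\gamma\in\Gamma$, let $\CM^D_\gamma\subset\CM^D$ be the fixed locus, and let $d^D_\gamma$ be the codimension of $h(\CM^D_\gamma)$ in $\CA^D$. We denote all Hitchin maps by $h$, and regard complexes on closed subvarieties as complexes on the ambient space.

\begin{thm}[{\cite[Theorems 0.3 and 3.2]{MS}}]\label{main}
Suppose that $D=K$, or that $\deg D$ is even and greater than $2g-2$. Let $\kappa$ be the character corresponding to $\gamma$ under the Weil pairing. There is an isomorphism
\[
c_\kappa:(Rh_*\BC_{\CM^D})_\kappa\xrightarrow{\ \simeq\ }(Rh_*\BC_{\CM^D_\gamma})_\kappa[-2d^D_\gamma]
\]
in $D^b_c(\CA^D)$, canonical up to scaling.
\end{thm}

As in \cite{MS}, the last phrase means that the choices made in the construction change $c_\kappa$ only by a nonzero scalar. We do not compare our operator with theirs.

\subsection{The Hausel--Thaddeus conjecture}
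Take $D=K$, and write $\CM^K(L)$ to record the determinant. For $X=\CM^K$ or $\CM^K_\gamma$, the perverse filtration $P_kH^*(X)$ is the image of the cohomology of ${}^p\tau_{\leq k+\dim h(X)}Rh_*\BC_X$.

\begin{thm}[{\cite[Theorem 0.5]{MS}}]\label{HTthm}
Let $L'$ have degree $d'$ prime to $n$, and let $jd'\equiv d \pmod n$. For $\gamma,\kappa$ as above, there are isomorphisms of complex Hodge structures
\[
\Gr^P_kH^i(\CM^K(L))_\kappa\simeq \Gr^P_{k-d^K_\gamma}H^{i-2d^K_\gamma}(\CM^K_\gamma(L'))_{\kappa^j}(-d^K_\gamma).
\]
\end{thm}

The sum over $\gamma$ and $k$ gives the Hausel--Thaddeus conjecture; see \cite[Section 0.5]{MS} for the translation into stringy Hodge numbers.

\subsection{Idea of the proof}
A complex supported on the zero set of a function $f$ equals its own complex of vanishing cycles, and vanishing cycles commute with proper direct images. So it would be enough to find a function $f$ on the Hitchin base such that
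\begin{enumerate}
\item[(i)] $f$ vanishes on the support of $(Rh_*\BC)_\kappa$;
\item[(ii)] $f\circ h$ is Morse--Bott, with critical locus the $\gamma$-fixed locus and with trivial orientation local system.
\end{enumerate}
The shift in Theorem \ref{main} would then be the rank of the Hessian.

Such functions exist after we add poles with generic eigenvalues. Let $C'\to C$ be the cyclic cover defined by $\gamma$. The function is a sum of residues
\[
f=\sum \Res\,(y\lambda),
\]
where $\lambda$ is an eigenvalue of $\theta$ near a pole and $y$ is a local section of $C'\to C$. On the support of the $\kappa$-part, the sections $y$ extend over the normalized spectral curve, and the residue theorem gives (i). By Serre duality, $d(f\circ h)$ vanishes exactly when they extend to a twisted automorphism of $(E,\theta)$, which leads to (ii). This is carried out in Section \ref{sec2}. In Section \ref{sec3} we remove the poles by letting the eigenvalues tend to zero and taking the sign part of the Springer action.

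\subsection{Relation to other work}
The Hausel--Thaddeus conjecture was first proved by Groechenig, Wyss and Ziegler \cite{GWZ} using $p$-adic integration; see \cite{LW} for a motivic version. The proof of Theorem \ref{main} in \cite{MS} starts from the decomposition theorem and Ng\^o's support theorem \cite{Ngo}. It needs the extensions of the latter by Chaudouard--Laumon \cite{CL} and de Cataldo \cite{dC}, a further extension to endoscopic moduli spaces, and Yun's computation of a correspondence for nodal curves \cite{Yun}. Recent work on the subject \cite{Lar,Wen} builds on that proof. Section \ref{sec2} replaces all of these ingredients when $D=K$. For the other twists, and for Theorem \ref{HTthm}, we also use the decomposition theorem.

Several ideas are borrowed. Maulik and Shen applied vanishing cycles of a Morse--Bott function to the Hitchin system in order to change the twist; here a different function changes the group. Lemma \ref{smooth}, and the use of an even number of poles to cancel a sign, come from \cite[Section 4]{MS}. The degeneration from generic residues is due to Hausel--Mellit--Minets--Schiffmann \cite[Section 8]{HMMS}. Maulik--Shen--Yin \cite{MSY} combined it with nearby cycles and Springer theory, also to prove independence of the degree, and Wen \cite{Wen} uses a version for $\mathrm{SL}_n$. Section \ref{support} is a direct form of the component group argument of Ng\^o \cite{Ngo0} and Hausel--Pauly \cite{HP}. Localization to fixed points of tori appears in endoscopy in \cite{GKM,LN}. The residue function and the determination of its critical locus appear to be new.

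\section{Hitchin moduli spaces with poles}\label{sec1}

From now on $D,\gamma,\kappa$ are as in Theorem \ref{main}, $m$ is the order of $\gamma$, and $n=mr$. The theorem is trivial for $m=1$, so we assume $m>1$ in its proof.

\subsection{Deformations and fixed loci}
Let $\Lambda$ be $K$ or a line bundle of degree $>2g-2$. The tangent space of $\CM^\Lambda$ at $(E,\theta)$ is $\BH^1(\CC)$, where
\[
\CC=\big[\End_0E\xrightarrow{[\theta,-]}\End_0E\otimes\Lambda\big]
\]
is placed in degrees $0,1$. For a line bundle $J$, the space $\BH^0(\CC\otimes J)$ consists of the trace-free Higgs morphisms $E\to E\otimes J$. By stability it vanishes if $J=\CO_C$ or $\deg J<0$. Serre duality reads
\begin{equation}\label{SD}
\BH^i(\CC\otimes J)^\vee=\BH^{2-i}(\CC\otimes K\Lambda^{-1}J^{-1}).
\end{equation}

Let $L_\gamma$ be the line bundle $\gamma$, with a trivialization of $L_\gamma^m$. The equation $y^m=1$ in $L_\gamma$ defines a connected $\mu_m$-cover $\pi:C'\to C$. Let $\CM^\Lambda_\pi$ be the space of triples $(E,\theta,\sigma)$, where $(E,\theta)\in\CM^\Lambda$ and
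\[
\sigma:E\to E\otimes L_\gamma,\qquad[\theta,\sigma]=0,\qquad\sigma^m=1.
\]
Stable Higgs bundles are simple, so this is a $\mu_m$-torsor over the smooth variety $\CM^\Lambda_\gamma$. Its points are the direct images $\pi_*(E',\theta')$, with determinant $L$ and trace zero, of stable Higgs bundles of rank $r$ and degree $d$ on $C'$ \cite[Section 7]{HT}. The characteristic polynomial of $\theta$ is the norm of that of $\theta'$. The norm map between Hitchin bases is finite, so Riemann--Roch gives
\begin{equation}\label{codim}
2d_\gamma^D=n(n-r)\deg D.
\end{equation}

\begin{lem}\label{dense}
If $\deg\Lambda>2g-2$, the bundle $E$ is stable on a dense open subset of $\CM^\Lambda_\gamma$.
\end{lem}

\begin{proof}
Stable $\pi^*\Lambda$-twisted Higgs bundles on $C'$ of rank $r$ and degree $d$, with given determinant and trace, form an irreducible variety; see \cite[Section 2.1]{dC} for this standard fact. So every $(E',\theta')$ is a limit of points of $\CM_\pi^\Lambda$ with $E'$ stable. At such a point $\pi^*E=\bigoplus_{\zeta\in\mu_m}\zeta^*E'$ is semistable. Hence $E$ is semistable, and it is stable by coprimality.
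\end{proof}

\subsection{Adding poles}\label{poles}
Choose a reduced effective divisor $Q$ of degree $2g$. The line bundle $L_\gamma(D-K+Q)$ has degree at least $2g$, so it is globally generated. Choose a section $s$ whose divisor $P$ is reduced and disjoint from $Q$, and put
\[
B=P+Q,\qquad\Lambda=\CO_C(D+B).
\]
Then $|B|=\deg D+2g+2$ is even, and $s$ gives an isomorphism
\begin{equation}\label{key}
\Lambda\otimes L_\gamma\simeq K(2P).
\end{equation}
We abbreviate $\CM^\Lambda,\CM^\Lambda_\gamma,\CM^\Lambda_\pi$ to $\CM,\CM_\gamma,\CM_\pi$.

Let $\Fg=\bigoplus_{b\in B}\mathfrak{sl}_n\otimes\Lambda_b$, with diagonal part $\Ft$, and let $G=\mathrm{PGL}_n^B$ and $W=\mathfrak{S}_n^B$. Let $\tM$ parametrize points of $\CM$ together with a $\theta$-stable complete flag in $E_b$ for each $b\in B$. The flags order the eigenvalues, so there is a proper map
\[
h:\tM\to\tA:=\CA^\Lambda\times_{\Ft/W}\Ft .
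\]
The $\gamma$-fixed locus $\tM_\gamma$ consists of the points over $\CM_\gamma$ whose flags are $\sigma$-stable. Let $\tM_\pi\to\tM_\gamma$ be the pullback of the torsor $\CM_\pi$. We will compare two complexes on $\tA$:
\[
\CF=(Rh_*\BC_{\tM})_\kappa,\qquad\CG=(Rh_*\BC_{\tM_\gamma})_\kappa .
\]

\begin{lem}\label{smooth}
The varieties $\tM$, $\tM_\gamma$ and $\tM_\pi$ are smooth over $\Ft$.
\end{lem}

\begin{proof}
Restriction to $B$ gives a map $\CM\to[\Fg/G]$ with differential $\BH^1(\CC)\to\BH^1(\CC|_B)$. The cokernel embeds in $\BH^2(\CC(-B))=\BH^0(\CC(K-D))^\vee=0$, so the map is smooth. Now $\tM$ is the pullback of the Grothendieck--Springer space $\widetilde{\Fg}$, which is smooth over $\Ft$. Finally, a finite group acting fiberwise on a smooth family has a fixed locus which is smooth over the base.
\end{proof}

\subsection{Generic eigenvalues}
Let $\Ft^\circ\subset\Ft$ be the set of $(v_{b,i})$ such that $v_{b,1},\dots,v_{b,n}$ are distinct for each $b$. When $D=K$, we identify $\Lambda_b$ with $\BC$ by the residue, and require in addition that
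\begin{equation}\label{generic}
\sum_{b\in B}\sum_{i\in I_b}v_{b,i}\neq0
\end{equation}
whenever the subsets $I_b\subset\{1,\dots,n\}$ have a common size $k$ with $0<k<n$. In both cases $\Ft^\circ$ is the complement of a $W$-stable finite union of linear hyperplanes. Write $\CA^\circ,\CM^\circ,\CM_\gamma^\circ,\CM_\pi^\circ$ for the parts of $\tA,\tM,\tM_\gamma,\tM_\pi$ over $\Ft^\circ$. There a flag is just an ordering of the eigenlines. Thus $W$ acts on these spaces, and $\CM^\circ\to\CM$ is \'etale.

For $a\in\CA^\circ$, the spectral curve $C_a\to C$ is \'etale over $B$, hence reduced. Its points $x_{b,1},\dots,x_{b,n}$ over $b\in B$ are numbered. We write $\widehat C_a$ for its normalization.

\emph{If $D=K$, then $C_a$ is integral.} Indeed, the sum of the eigenvalues on a component of degree $k<n$ would be a section of $K(B)$, and the residue theorem would contradict \eqref{generic}.

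\section{Residue functions and critical loci}\label{sec2}

In this section all complexes on $\tA$ are restricted to $\CA^\circ$.

\subsection{The support of the $\kappa$-part}\label{support}
For a loop $\ell$ in $C$, let $J_t\in\Pic^0(C)$ be the continuous $n$-th root of $\CO_C(\ell_t-\ell_0)$ with $J_0=\CO_C$. Put $[\ell]=J_1\in\Gamma$. This is the usual identification $H_1(C,\BZ/n)=\Gamma$, under which the Weil pairing is the intersection pairing. Hence $\kappa([\ell])\in\mu_m$ is the monodromy of $\pi$ along $\ell$. (The opposite sign convention replaces $\gamma$ by $\gamma^{-1}$, which has the same fixed locus.)

We view the points of $h^{-1}(a)$ as rank one torsion-free sheaves on $C_a$.

\begin{lem}\label{homotopy}
Let $x_t$ be a path in the locus where $C_a\to C$ is \'etale, whose image in $C$ is a loop $\ell$. On $h^{-1}(a)$, tensoring with $\CO(x_1-x_0)$ is homotopic to the action of $[\ell]$.
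\end{lem}

\begin{proof}
The line bundle $\CO(x_t-x_0)\otimes J_t^{-1}$ on $C_a$ has trivial norm, and has degree zero on each component. Tensoring with it therefore preserves the determinant and stability. For $t=0$ this operation is the identity.
\end{proof}

A \emph{labeling} $c$ is a choice of points $c_{p,i}\in\pi^{-1}(p)$, for $p\in P$ and $1\leq i\leq n$, in which each point of $\pi^{-1}(P)$ occurs $r$ times. The groups $W$ and $\mu_m$ act on labelings. We define two loci.
\begin{itemize}
\item $\CA_c\subset\CA^\circ$ is the set of $a$ such that $\widehat C_a\to C$ has a lift $y:\widehat C_a\to C'$ with $y(x_{p,i})=c_{p,i}$.
\item $\CM_c\subset\CM^\circ_\gamma$ is the open and closed set where some choice of $\sigma$ acts by $c_{p,i}$ on the $i$-th eigenline at $p$, for all $p,i$.
\end{itemize}
Both depend only on the $\mu_m$-orbit $[c]$. We have $\CM_\gamma^\circ=\bigsqcup_{[c]}\CM_c$, and correspondingly $\CG=\bigoplus_{[c]}\CG_c$. The action of $\sigma$ on the eigenlines of $\theta$ defines a rational map $\widehat C_a\to C'$, which extends to a morphism. So $h(\CM_c)\subset\CA_c$.

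\begin{prop}\label{supp}
\leavevmode
\begin{enumerate}
\item[(a)] The stalks of $\CF$ vanish outside $\bigcup_c\CA_c$.
\item[(b)] If $D=K$, the sets $\CA_c$ are closed, and they are disjoint for distinct orbits $[c]$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Suppose $\CF_a\neq0$. By Lemma \ref{homotopy}, $\kappa([\ell])=1$ whenever $\ell$ is the image of a loop in the \'etale locus of $C_a$. So $\pi$ becomes trivial over that locus, and $\widehat C_a\to C$ lifts to $C'$. The lift has degree $r$ because $C'$ is connected, so its values over $P$ form a labeling.

(b) Since $\widehat C_a$ is connected, two lifts differ by an element of $\mu_m$. This gives disjointness. For $a\in\CA_c$, choose a line bundle on $\widehat C_a$ whose direct image $E$ on $C$ has determinant $L$. The resulting Higgs bundle is stable because $C_a$ is integral, and multiplication by $y$ provides $\sigma$. Thus $\CA_c=h(\CM_c)$, which is closed.
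\end{proof}

\subsection{The residue function}
Fix a labeling $c$. Near $p\in P$, the branch of $C_a$ through $x_{p,i}$ is the graph of a local section $\lambda_{p,i}$ of $\Lambda$. The branch of $C'$ through $c_{p,i}$ is the graph of a local section $y_{p,i}$ of $L_\gamma$. By \eqref{key}, their product is a $1$-form with at most a double pole. Define
\[
f_c:\CA^\circ\to\BA^1,\qquad f_c(a)=\sum_{p\in P}\Res_p\sum_{i=1}^ny_{p,i}\lambda_{p,i}.
\]
This is linear in the $1$-jets of the $\lambda_{p,i}$, hence a regular function. It satisfies $f_{\zeta c}=\zeta f_c$ for $\zeta\in\mu_m$, and $f_{wc}\circ w=f_c$ for $w\in W$. Put
\[
f=f_c\circ h:\CM^\circ\to\BA^1,\qquad 2e=n(n-r)\deg\Lambda .
\]

\begin{thm}\label{MB}
\leavevmode
\begin{enumerate}
\item[(a)] The function $f_c$ vanishes on $\CA_c$.
\item[(b)] The function $f$ is Morse--Bott, with critical locus $\CM_c$ of codimension $2e$.
\end{enumerate}
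\end{thm}

\begin{proof}
(a) Let $y$ be the lift, and let $\lambda$ be the tautological section of the pullback of $\Lambda$ to $\widehat C_a$. The trace of $y\lambda$ along $\widehat C_a\to C$ is a global section of $K(2P)$. The sum of its residues is $f_c(a)$, so $f_c(a)=0$.

(b) Let $Z=2P$, and consider any point $(E,\theta)$ of $\CM^\circ$. Let $\sigma_Z:E|_Z\to(E\otimes L_\gamma)|_Z$ act by $y_{p,i}$ on the $i$-th eigenline near $p$. It commutes with $\theta$, and it is trace-free since the $m$-th roots of unity sum to zero. So $\sigma_Z\in\BH^0(\CC\otimes L_\gamma|_Z)$.

The image of a tangent vector $\xi\in\BH^1(\CC)$ in $\BH^1(\CC|_Z)$ is represented by a variation $\dot\theta$ of $\theta|_Z$. In an eigenbasis of $\theta$, the eigenvalues vary by the diagonal entries of $\dot\theta$. Hence
\begin{equation}\label{df}
df(\xi)=\sum_{p\in P}\Res_p\tr(\sigma_Z\dot\theta).
\end{equation}
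Consider the exact sequence
\[
\BH^1(\CC)\to\BH^1(\CC|_Z)\to\BH^2(\CC(-Z)).
\]
Since $K\Lambda^{-1}(Z)=L_\gamma$, its dual under \eqref{SD} and the residue pairing is
\[
\BH^0(\CC\otimes L_\gamma)\xrightarrow{\ \mathrm{restriction}\ }\BH^0(\CC\otimes L_\gamma|_Z)\longrightarrow\BH^1(\CC)^\vee .
\]
By \eqref{df}, the second map sends $\sigma_Z$ to $df$. Therefore \emph{$df=0$ if and only if $\sigma_Z$ extends to a Higgs morphism $\sigma:E\to E\otimes L_\gamma$.}

If $\sigma$ exists, then $\sigma^m$ is a scalar which equals $1$ on $Z$, so the point lies in $\CM_c$. Conversely, at a point of $\CM_c$, the morphism $\sigma$ is diagonal in an eigenbasis near $P$, with entries $y_{p,i}$. So it extends $\sigma_Z$. Thus the critical set is $\CM_c$.

The same computation applies to points with values in $R=\BC[\epsilon]/(\epsilon^2)$. Indeed, the eigenlines lift by Hensel's lemma, and Serre duality holds with $\operatorname{Hom}_R(-,R)$ because $R$ is self-injective. So an $R$-point at which $df$ vanishes carries an extension $\sigma$. This is an isomorphism modulo $\epsilon$, hence an isomorphism, and the $R$-point is fixed by $\gamma$. In other words, the kernel of the Hessian is tangent to $\CM_c$. Thus $f$ is Morse--Bott.

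Finally, $\gamma$ acts on $\CC$ through conjugation by $\sigma$. Let $V\subset\End_0E$ be the sum of the nontrivial eigenbundles of this conjugation. It has rank $n^2-mr^2=n(n-r)$. It is self-dual under the trace form, so it has degree zero. The normal space to $\CM_c$ is
\begin{equation}\label{normal}
N=\BH^1\big(V\to V\otimes\Lambda\big).
\end{equation}
As $\BH^0(\CC)=\BH^2(\CC)=0$, we get $\dim N=\chi(V\otimes\Lambda)-\chi(V)=2e$.
\end{proof}

\subsection{Vanishing cycles}
We normalize vanishing cycles by the triangle
\begin{equation}\label{triangle}
\varphi_f\CK\to\CK|_{f=0}\to\psi_f\CK\xrightarrow{+1}.
\end{equation}
Both functors commute with proper direct images, and $\varphi_f$ and $\psi_f[-1]$ are exact for the perverse $t$-structure \cite[Sections 4.2 and 5.2]{Dim}. A choice of $\log\zeta$ identifies the triangles for $f$ and $\zeta f$, by the identity on the middle term.

\begin{prop}\label{orient}
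There are canonical $\Gamma$-equivariant isomorphisms
\[
\BC_{\CM_c}[-2e]\simeq\varphi_{f_c\circ h}\BC_{\CM^\circ},
\]
compatible with the action of $W$ and with replacing $c$ by $\zeta c$.
\end{prop}

\begin{proof}
Let $q$ be the Hessian form on $N$. By the Morse--Bott lemma, $\varphi_f\BC[2e]$ is the rank one local system on $\CM_c$ with fibers $H^{2e-1}(\{q=t\})$, $t\neq0$. An isotropic subspace $I\subset N$ of dimension $e$ determines a generator of the fiber. Indeed, $\{q=t\}\to(N/I)\setminus0$ is a bundle of affine spaces, and the complex orientation gives a generator of $H^{2e-1}((N/I)\setminus0)$. Its pullback is invariant under parallel transport in $t$.

Where $E$ is stable we have $H^0(V)=0$, so by \eqref{normal}
\[
I=H^0(C,V\otimes\Lambda(-P))
\]
is a subspace of $N$. In an eigenbasis of $\theta$ near $P$, an element $\eta\in I$ has zero diagonal and vanishes at $P$. Hence $\theta+t\eta$ and $\theta$ have the same eigenvalues on $2P$. So $f$ is constant along the curve $(E,\theta+t\eta)$, and $I$ is isotropic. Since $\deg\Lambda=2(g-1+|P|)$, Riemann--Roch gives
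\[
\dim I\geq n(n-r)(g-1+|P|)=e.
\]
Equality holds because $q$ is nondegenerate. The spaces $I$ therefore form an isotropic subbundle of rank $e$ over the locus where $E$ is stable, and they trivialize the local system there.

This locus is Zariski open and dense by Lemma \ref{dense}. As $\CM_c$ is smooth, the trivialization extends uniquely to $\CM_c$. The compatibilities can be checked on the same locus. There they hold because the spaces $I$ are preserved by $\Gamma$ and $W$, and the generator is invariant under transport in $t$.
\end{proof}

Applying $Rh_*$ and taking $\kappa$-parts, we obtain
\begin{equation}\label{beta}
\CG_c[-2e]\simeq\varphi_{f_c}\CF .
\end{equation}

\begin{cor}\label{genericiso}
If $D=K$, there is a canonical $W$-equivariant isomorphism $u:\CG[-2e]\to\CF$ over $\CA^\circ$.
\end{cor}

\begin{proof}
By Proposition \ref{supp}, $\CF=\bigoplus_{[c]}\CF|_{\CA_c}$. In a neighborhood of $\CA_c$, the complex $\CF$ is supported on $\CA_c\subset\{f_c=0\}$, so $\psi_{f_c}\CF$ vanishes there. Since $\CG_c$ is supported on $\CA_c$, \eqref{triangle} and \eqref{beta} give an isomorphism $u_c:\CG_c[-2e]\to\CF|_{\CA_c}$. By Proposition \ref{orient}, $u_c$ depends only on $[c]$, and $w\in W$ carries it to $u_{wc}$. Take $u=\bigoplus_{[c]} u_c$.
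\end{proof}

\section{Endoscopic decompositions}\label{sec3}

\subsection{Specialization}
Let $\tA_0$ be the fiber of $\tA$ over $0\in\Ft$, and write $\CK_0$ for the restriction of a complex $\CK$ to it. The group $W$ acts trivially on $\tA_0$, and $\CA^D$ is a linear subspace of $\tA_0$.

Call $\CK\in D^b_c(\tA)$ \emph{admissible} if it is a direct summand of a shift of $R\rho_*\BC_X$, where $\rho:X\to\tA$ is proper and $X$ is smooth over $\Ft$. By Lemma \ref{smooth}, $\CF$ and $\CG$ are admissible.

For $v\in\Ft^\circ$, let $\psi_v$ denote pullback along the line $t\mapsto tv$, followed by nearby cycles at $t=0$. This functor factors through restriction to $\CA^\circ$. If $\CK$ is admissible, then $\CK_0\to\psi_v\CK$ is an isomorphism, because a smooth map has no vanishing cycles. So an isomorphism $u:\CK\to\CK'$ over $\CA^\circ$ between admissible complexes induces an isomorphism
\[
\mathrm{sp}(u):=\psi_v(u):\CK_0\to\CK'_0 .
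\]

We will use the following form of homotopy invariance.
\begin{enumerate}
\item[$(*)$] Let $S$ be a connected variety. A morphism on $Y\times S$ between complexes pulled back from $Y$ has the same restriction to every slice $Y\times\{s\}$.
\end{enumerate}
To see this, restrict to a path in $S$, and recall that pullback from $Y$ to $Y\times[0,1]$ is fully faithful.

\begin{lem}\label{sp}
The isomorphism $\mathrm{sp}(u)$ does not depend on $v$. If $\CK$, $\CK'$ and $u$ are $W$-equivariant, so is $\mathrm{sp}(u)$.
\end{lem}

\begin{proof}
Pull back along $\BA^1\times\Ft^\circ\to\Ft$, $(t,v)\mapsto tv$, and take nearby cycles in $t$. As before, we get a morphism on $\tA_0\times\Ft^\circ$ between the pullbacks of $\CK_0$ and $\CK_0'$. By naturality of the base change map for $\psi$, it restricts to $\psi_v(u)$ over $v$. Now apply $(*)$. The second claim follows, since $w$ carries $\psi_v(u)$ to $\psi_{wv}(u)$.
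\end{proof}

\subsection{Removing the poles}
We recall the facts we need from Springer theory \cite{BM}. Let $H$ be a connected reductive group, with Weyl group $W_H$ and flag variety of dimension $\delta$. The Grothendieck--Springer map $\widetilde\Fh\to\Fh$ is small. So the direct image $\mathcal{S}_H$ of the constant sheaf has a $W_H$-action extending the one over the regular semisimple locus. On the nilpotent cone, the sign-isotypic part of $\mathcal{S}_H$ is supported at $0$, and its stalk there is a line in degree $2\delta$.

\begin{prop}\label{springer}
The $W$-equivariant structures of $Rh_*\BC_{\tM}$ and $Rh_*\BC_{\tM_\pi}$ over $\CA^\circ$ extend naturally to $\tA$. There are isomorphisms, canonical up to scaling,
\begin{align*}
(Rh_*\BC_{\tM})_0^{\sgn}&\simeq Rh_*\BC_{\CM^D}\big[-n(n-1)|B|\big],\\
(Rh_*\BC_{\tM_\pi})_0^{\sgn}&\simeq Rh_*\BC_{\CM^D_\pi}\big[-n(r-1)|B|\big].
\end{align*}
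They are equivariant for $\Gamma$ and for $\Gamma\times\mu_m$, respectively.
\end{prop}

\begin{proof}
We treat $\tM_\pi$; the same argument with $m=1$ treats $\tM$. Let $\sigma_0$ be a diagonal matrix in which each $m$-th root of unity occurs $r$ times. Its centralizer is $\mathrm{GL}_r^m$. Let $H\subset G$ be the image of $(\mathrm{GL}_r^m)^B$, and let $\Fh\subset\Fg$ be the corresponding subspace. Then $2\delta=n(r-1)|B|$.

Trivialize $L_\gamma|_B$ by choosing a point of $C'$ over each $b\in B$. Restriction to $B$, in frames where $\sigma=\sigma_0$, defines a $\Gamma$-invariant map
\[
\mathrm{ev}:\CM_\pi\to[\Fh/H],\qquad \mathrm{ev}^{-1}(0)=\CM^D_\pi .
\]
It is $\mu_m$-equivariant, where $\mu_m$ permutes the $m$ blocks cyclically.

The space $\tM_\pi$ is the pullback under $\mathrm{ev}$ of the variety $Y$ of elements $x\in\Fh$ together with flags stable under $x$ and $\sigma_0$. A $\sigma_0$-stable flag is a shuffle of flags in the eigenspaces of $\sigma_0$. So $Y$ is a disjoint union of $[W:W_H]$ copies of $\widetilde\Fh$. The map $Y\to\Fh\times_{\Ft/W}\Ft$ is thus small, and it is an isomorphism over the dense open set where the eigenvalues are distinct. The direct image of $\BC_Y$ is therefore a shifted intersection complex, and it is $W$-equivariant. Pulling back to $\CM_\pi\times_{\Ft/W}\Ft$ and pushing forward to $\tA$ gives the required equivariant structure.

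The direct image of $\BC_Y$ on $\Fh$ is $\operatorname{Ind}_{W_H}^W\mathcal{S}_H$, as one checks over the same open set. By Frobenius reciprocity, its sign part on the nilpotent cone is a line in degree $2\delta$, supported at $0$. By proper base change, a basis vector of this line gives the isomorphism in the statement.

It remains to see that $\mu_m$ acts trivially on the line. The data $Y,H,W$ are products over $B$ of identical factors. So the line is a tensor product of $|B|$ copies of one character of $\mu_m$. This character is defined over $\BQ$, so its square is trivial, and $|B|$ is even. For the same reason, a different choice of points of $C'$ changes the isomorphism by at most a sign.
\end{proof}

Taking $\kappa$-parts, and $\mu_m$-invariants in the second line, we get
\begin{equation}\label{signparts}
\begin{aligned}
\CF_0^{\sgn}&\simeq(Rh_*\BC_{\CM^D})_\kappa\big[-n(n-1)|B|\big],\\
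\CG_0^{\sgn}&\simeq(Rh_*\BC_{\CM_\gamma^D})_\kappa\big[-n(r-1)|B|\big].
\end{aligned}
\end{equation}
By \eqref{codim}, the shifts satisfy
\begin{equation}\label{shift}
2e+n(r-1)|B|-n(n-1)|B|=n(n-r)\deg D=2d_\gamma^D .
\end{equation}

\subsection{Proof of Theorem \ref{main} for $D=K$}\label{proofK}
Corollary \ref{genericiso} and Lemma \ref{sp} give a $W$-equivariant isomorphism $\mathrm{sp}(u):\CG_0[-2e]\to\CF_0$. By \eqref{signparts} and \eqref{shift}, the inverse of its sign part is the required isomorphism $c_\kappa$.

Apart from the scalars in Proposition \ref{springer}, the only choice we made is the pair $(Q,s)$. These pairs form an open subset of a vector bundle over $\operatorname{Sym}^{2g}C$, hence a smooth connected variety. Let $S$ be a connected finite \'etale cover of it, over which the points of $\pi^{-1}(B)$ are given by sections.

We repeat the construction over $S$. The space $\Ft$ becomes a vector bundle $\Ft_S$, over which the three moduli spaces of Lemma \ref{smooth} are smooth. Each $\CM_c$ is smooth over $S$, and $f$ vanishes on it and is fiberwise Morse--Bott along it. So the formation of $\varphi_f\BC$ with its trivialization, and hence that of $u$, commutes with restriction to points of $S$. Specialize as in the proof of Lemma \ref{sp} and take sign parts. The result is a morphism on $\CA^D\times\Ft_S^\circ$ between the pullbacks of the two sides of Theorem \ref{main}. Its restrictions to the slices are the operators $c_\kappa$ for the various pairs $(Q,s)$. Since $\Ft^\circ_S$ is connected, they agree by $(*)$.\qed

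\subsection{Proof of Theorem \ref{main} for $\deg D>2g-2$}
Now the sets $\CA_c$ may intersect. We separate their contributions with the decomposition theorem \cite{BBD}: a proper direct image of the constant sheaf of a smooth variety is a sum of shifted simple perverse sheaves. The following lemma holds for $D=K$ as well.

\begin{lem}\label{psp}
Let $\CK,\CK'$ be admissible and $W$-equivariant. Then $W$-equivariant isomorphisms $\pH^k\CK\simeq\pH^k\CK'$ over $\CA^\circ$, for all $k$, specialize to isomorphisms $\pH^k(\CK_0^{\sgn})\simeq\pH^k((\CK'_0)^{\sgn})$ for all $k$.
\end{lem}

\begin{proof}
By the decomposition theorem, $\pH^k\CK$ and $\pH^k\CK'$ are admissible, so Lemma \ref{sp} applies to them. Restrict to $\tA_0$ by setting the coordinates of $\Ft$ to zero one at a time. For an admissible complex, each step is a nearby cycle functor, which is exact up to a shift by one. So restriction to $\tA_0$ commutes with perverse cohomology, up to a shift by $\dim\Ft$.
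\end{proof}

We work over $\CA^\circ$, and first show that
\begin{equation}\label{orth}
\varphi_{f_{c'}}\CG_c=0\qquad\text{if }[c']\neq[c].
\end{equation}
The function $f_{c'}\circ h$ is $\gamma$-invariant, so at a $\gamma$-fixed point its differential kills the nontrivial eigenspaces of $\gamma$. A critical point of its restriction to $\CM_c$ is thus a critical point on $\CM^\circ$. By Theorem \ref{MB} it would lie in $\CM_{c'}$, which is disjoint from $\CM_c$. So the restriction is smooth, and \eqref{orth} follows by proper base change.

Let $\CF^k_c$ be the sum of the simple summands of $\pH^k\CF$ supported on $\{f_c=0\}$. Simple perverse sheaves have irreducible support. So Proposition \ref{supp}(a) and Theorem \ref{MB}(a) give $\pH^k\CF=\sum_{[c]}\CF^k_c$. By \eqref{beta}, $\CF_c^k=\varphi_{f_c}\CF^k_c$ is a summand of $\pH^k(\CG_c[-2e])$. By \eqref{orth}, it is then killed by $\varphi_{f_{c'}}$ for $[c']\neq[c]$. Hence the sum is direct, and
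\[
\CF^k_c=\varphi_{f_c}\pH^k\CF\simeq\pH^k(\CG_c[-2e]).
\]
By Proposition \ref{orient}, these isomorphisms add up to a canonical $W$-equivariant isomorphism $\pH^k\CF\simeq\pH^k(\CG[-2e])$.

Lemma \ref{psp}, with \eqref{signparts} and \eqref{shift}, now identifies the perverse cohomology sheaves of the two sides of Theorem \ref{main}. The argument of Section \ref{proofK} shows that this identification is independent of choices, up to one scalar. Here perverse cohomology commutes with restriction to points of $S$, up to shift, by the proof of Lemma \ref{psp}.

Finally, the theta line bundle $\det R\Gamma(C,\End E)^{-1}$ on $\CM^D$ is $\Gamma$-invariant and $h$-ample, its class being a positive multiple of the GIT polarization. This class therefore acts on both sides of Theorem \ref{main} and satisfies relative hard Lefschetz \cite{BBD}. Deligne \cite{Del} attaches to any complex $\CK$ with such an operator a distinguished isomorphism $\bigoplus_k(\pH^k\CK)[-k]\simeq\CK$; we take the first of his constructions. Applying it to both sides gives $c_\kappa$.\qed

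\section{The Hausel--Thaddeus conjecture}

In this section $D=K$, and we prove Theorem \ref{HTthm}.

\subsection{Hodge structures}
The character $\kappa$ entered the proof of Theorem \ref{main} only through its kernel. So we may replace the $\kappa$-part by the sum of the parts for all generators of $\langle\kappa\rangle$, which is defined over $\BQ$. Every step in the construction of $c_\kappa$ is then an operation on mixed Hodge modules \cite{Saito}. The line in Proposition \ref{orient} is $H^{2e-1}(\BC^e\setminus0)=\BQ(-e)$. The lines in Proposition \ref{springer} lie in the top cohomology of flag varieties, so they are $\BQ(-\delta)$. By \eqref{shift}, $c_\kappa$ is compatible with Hodge structures after the twist $(-d_\gamma^K)$. This proves Theorem \ref{HTthm} for $L'=L$.

\subsection{Changing the degree}
The general case follows from the next proposition, in which $m=1$ is allowed. The function $\nu$ in its proof is a form of \cite[Proposition 2.10]{MS}; see also \cite[Section 2.2]{Lar}.

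\begin{prop}
Up to isomorphism, the complex Hodge structure $\Gr^P_kH^i(\CM_\gamma^K(L))_{\kappa^j}$ depends on $L$ and $j$ only through $jd \bmod m$.
\end{prop}

\begin{proof}
The kernel of $\Nm:\Pic^0(C')\to\Pic^0(C)$ has component group $H_1(C,\BZ)/\pi_*H_1(C',\BZ)=\mu_m$. Let $\ell$ be a loop in $C$ with monodromy $\zeta$, and lift it to a path $x_t$ in $C'$. The paths $\CO(x_t-x_0)$ and $\pi^*J_t^r$ have the same norm. So $\CO(\zeta x_0-x_0)$ and $\pi^*[\ell]^r$ both lie in the component $\zeta=\kappa([\ell])$.

On $\CM^K_\pi$, the line bundle $\det E'$ varies in a fixed fiber of the norm. After we choose a base component of this fiber, the component of $\det E'$ is a locally constant function $\nu:\CM^K_\pi\to\mu_m$. By the previous paragraph,
\[
\nu(\gamma'z)=\kappa(\gamma')\nu(z),\qquad\nu(\zeta z)=\zeta^d\nu(z)\qquad(\gamma'\in\Gamma,\ \zeta\in\mu_m).
\]
Multiplication by $\nu^{-j}$ thus identifies $(Rh_*\BC_{\CM^K_\gamma})_{\kappa^j}$ with the part of $(Rh_*\BC_{\CM^K_\pi})^\Gamma$ on which $\zeta$ acts by $\zeta^{-jd}$. It remains to show that the perverse cohomology of $(Rh_*\BQ_{\CM^K_\pi})^\Gamma$, as a graded Hodge module with $\mu_m$-action, is independent of $L$.

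Fix $p\in P$. To compare $L$ and $L'$, we may assume $L'=L((d'-d)p)$, after tensoring with a line bundle on $C$. Over $\CA^\circ$ the spectral curves are integral, so stability is automatic. Tensoring with $\CO((d'-d)x_{p,1})$ therefore gives a $\Gamma\times\mu_m$-equivariant isomorphism
\[
\tau:\CM^\circ_\pi(L)\to\CM^\circ_\pi(L')
\]
over $\CA^\circ$. Conjugating $\tau$ by an element of $W$ changes it by a power of the automorphism $\otimes\,\CO(x_{p,i}-x_{p,1})$, for some $i$.

Join $x_{p,1}$ to $x_{p,i}$ by a path in the \'etale locus of $C_a$. The path persists for all nearby $a$. So the homotopy of Lemma \ref{homotopy}, which also acts on triples $(E,\theta,\sigma)$, connects this automorphism to an element of $\Gamma$ over a neighborhood of $a$. Equality of morphisms of perverse sheaves can be checked locally. Hence $\tau$ induces a $W$-equivariant isomorphism on the $\Gamma$-invariant part of the perverse cohomology. Lemma \ref{psp} and Proposition \ref{springer} complete the proof.
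\end{proof}

\end{document}
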